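\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hh}{H^{1/2}}
\newcommand{\Ev}{\mathcal{E}_v}
\newcommand{\Nc}{N_{\mathrm c}}
\newcommand{\gc}{g_{\mathrm c}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Tm}{\big(\sqrt{-\Delta+m^2}-m\big)}

\begin{document}

\title{\bf Travelling Boson Stars without Concentration-Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider travelling solitary waves of the boson star equation
\[
i\partial_t\psi=\Tm\psi-\big(|x|^{-1}\ast|\psi|^2\big)\psi\quad\mbox{on $\RR^3$},
\]
where $m>0$. A theorem of Fr\"ohlich, Jonsson and Lenzmann says that, for each velocity $|v|<1$, energy-minimizing profiles exist precisely below a critical charge $\Nc(v)$, and that in this range all minimizing sequences are relatively compact up to translations. We give a short proof of the whole theorem.

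Comparing an almost minimizer $u$ with the functions $(1+e^{i(q\cdot x+\theta)})u$ and averaging over $\theta$ shows that the Fourier transform of $|u|^2$ has nearly maximal modulus near the origin. This gives tightness at once, with an explicit tail bound. No concentration-compactness lemma, Brezis--Lieb lemma, subadditivity inequality or commutator estimate is needed.
\end{abstract}

\section{Introduction}

This paper concerns solitary waves of the pseudo-relativistic Hartree equation
\begin{equation}\label{eq-hartree}
i\partial_t\psi=\Tm\psi-\Big(\frac1{|x|}\ast|\psi|^2\Big)\psi\quad\mbox{on $\RR^3$}.
\end{equation}
The unknown $\psi(t,x)$ is complex-valued, $m>0$ is the particle mass, and the speed of light equals one. The equation is the mean-field limit of a system of gravitating bosons with relativistic kinetic energy \cite{ES}. A wave $\psi(t,x)=e^{it\mu}\varphi(x-vt)$ solves it if
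\begin{equation}\label{eq-profile}
\Tm\varphi+i(v\cdot\nabla)\varphi-\Big(\frac1{|x|}\ast|\varphi|^2\Big)\varphi=-\mu\varphi .
\end{equation}
One looks for such profiles by minimizing an energy $\Ev$ at fixed charge $\|\varphi\|_2^2=N$, and the minimizers are called {\em boosted ground states}. The difficulty is that the charge of a minimizing sequence might spread out or break into receding pieces. The known ways of dealing with this are the following.

\begin{itemize}
\item {\bf Rearrangement:} For $v=0$, Lieb and Yau \cite{LY} obtained minimizers by reduction to radial functions. This reduction is not available for $v\neq0$.

\item {\bf Concentration-Compactness:} Fr\"ohlich, Jonsson and Lenzmann \cite{FJL} settled the problem for all $|v|<1$; their result is Theorem~\ref{th-main} below. They adapt the trichotomy of Lions \cite{Lions} to $\Hh$, exclude vanishing, and exclude dichotomy by means of strict subadditivity and a commutator estimate for $\sqrt{-\Delta+m^2}$. Concentration-compactness has remained in use for related travelling waves; see \cite{KLR,BGLV} and, recently, \cite{DPSY}.

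\item {\bf Weak Limits and Remainders:} The shortest general method we know of has three steps. One finds a nonzero weak limit by Lieb's translation lemma \cite{Lieb}, splits the energy between the limit and a remainder by the Brezis--Lieb lemma \cite{BL}, and shows by convexity that the remainder disappears. The fractional translation lemma and the nonlocal splitting lemma that this would require here can be found in Bellazzini, Frank and Visciglia \cite{BFV}.

\item {\bf Direct Tightness:} Closest in spirit to our proof is the work of Hundertmark and Lee \cite{HL} on dispersion management. Using cutoffs and multilinear estimates, they show quantitatively that an almost optimizer cannot break up. Dietze and Nam \cite{DN} likewise prove tightness first, for Sobolev inequalities, by localization.
\end{itemize}

Our proof does not cut a function into pieces, and it does not distinguish vanishing from dichotomy. It rests on one inequality, valid for every $u$ with $\|u\|_2=1$:
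\begin{equation}\label{eq-intro}
g\,D(u)\Big(1-\Big|\int_{\RR^3}e^{iq\cdot x}|u(x)|^2\dd x\Big|\Big)\le3\delta+(3+g)|q|,\qquad q\in\RR^3 .
\end{equation}
Here $g=N/2$, $D(u)$ is the Coulomb integral, and $\delta$ is the amount by which the normalized energy of $u$ exceeds its infimum. The proof of \eqref{eq-intro} is an average over a circle of trial functions. As in L\'evy's continuity theorem, such a bound on the characteristic function of $|u|^2$ gives tightness. Apart from basic Hilbert space theory and Plancherel's theorem, we quote only Kato's inequality and Rellich's theorem.

We have not found \eqref{eq-intro} in the literature, but its ingredients have precedents. The average over the phase is a relative of IMS localization (see, e.\,g., \cite{Sigal}) with the partition $\cos^2+\sin^2=1$. Frank and Lieb \cite{FL} test a sharp inequality with an optimizer multiplied by explicit functions and sum the results. Multiplication by $e^{iq\cdot x}$ is used in \cite{BGLV} to derive a virial identity for travelling waves. The trial function in Lemma~\ref{lem-apriori} and the dilation argument for $N\ge\Nc(v)$ are adapted from \cite{FJL}.

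The text is arranged as follows.
\begin{itemize}
\item Sect.~\ref{sec-existence} states Theorem~\ref{th-main} and proves it.
\item Sect.~\ref{sec-outlook} comments on consequences and on other interactions.
\item App.~\ref{app-tail} proves the classical tail bound for characteristic functions in the form we use.
\end{itemize}

\subsection*{Notation}

Integrals are over $\RR^3$, functions are complex-valued, and $\widehat u$ is the unitary Fourier transform. The space $\Hh=\Hh(\RR^3)$ carries the norm given by $\int(1+|k|)|\widehat u|^2\dd k$. We put
\[
\Sph:=\{u\in\Hh:\|u\|_2=1\},\qquad u^\lambda(x):=\lambda^{3/2}u(\lambda x)\quad(\lambda>0),
\]
\[
V_u:=\frac1{|x|}\ast|u|^2,\qquad D(u):=\int V_u|u|^2\dd x=\iint\frac{|u(x)|^2|u(x')|^2}{|x-x'|}\dd x\dd x' .
\]
A velocity $v\in\RR^3$ with $|v|<1$ is fixed throughout. For $m\ge0$, the symbol and the quadratic form of $\sqrt{-\Delta+m^2}+iv\cdot\nabla$ are
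\[
t_m(k):=\sqrt{k^2+m^2}-v\cdot k,\qquad T_m(u):=\int t_m(k)|\widehat u(k)|^2\dd k .
\]

\section{Existence and Nonexistence of Boosted Ground States}
\label{sec-existence}

For $N>0$, the problem to be solved is
\begin{equation}\label{def-E}
E_v(N):=\inf\big\{\Ev(\psi):\psi\in\Hh,\ \|\psi\|_2^2=N\big\},
\end{equation}
where
\[
\Ev(\psi):=\frac12T_m(\psi)-\frac m2\|\psi\|_2^2-\frac14D(\psi).
\]

\begin{theorem}[{\cite[Theorem 1]{FJL}}]\label{th-main}
Let $m>0$ and $|v|<1$. There is a number $\Nc(v)>0$, which depends on $v$ alone, with the following properties.
\begin{enumerate}
\item[i)] If $0<N<\Nc(v)$, then the infimum \eqref{def-E} is attained, and each minimizer solves \eqref{eq-profile} with some $\mu\in\RR$. For every minimizing sequence $(\psi_n)$ there are points $y_n\in\RR^3$ such that a subsequence of $(\psi_n(\cdot+y_n))$ converges strongly in $\Hh$ to a minimizer.
\item[ii)] If $N\ge\Nc(v)$, then the infimum is not attained. It equals $-\frac12mN$ for $N=\Nc(v)$, and $-\infty$ for $N>\Nc(v)$.
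\end{enumerate}
\end{theorem}

\noindent
{\bf Remarks.} 1) As in \cite{FJL}, $\Nc(v)$ is the largest constant for which $\Nc(v)D(\psi)\le2\|\psi\|_2^2\,T_0(\psi)$ holds on $\Hh$. The proof also produces an optimizer for this inequality.

2) Our compactness statement, Lemma~\ref{lem-compact}, allows $m=0$. For this reason it serves for both parts of the theorem.

\subsection{Preparing the Variational Problem}

The symbol $t_m$ is Lipschitz with constant at most $2$, and
\begin{equation}\label{eq-symbol}
(1-|v|)|k|\le t_0(k)\le t_m(k)\le2|k|+m .
\end{equation}
Thus $T_m(u)+\|u\|_2^2$ is the square of an equivalent Hilbert norm on $\Hh$. We quote two standard facts.
\begin{itemize}
\item {\em Kato's inequality} \cite[Sect.~V.5]{Kato}: $\int|x|^{-1}|u|^2\dd x\le\frac\pi2\int|k||\widehat u|^2\dd k$ for all $u\in\Hh$.
\item {\em Rellich's theorem} \cite[Theorem 8.6]{LL}: a weakly convergent sequence in $\Hh$ converges strongly in $L^2(B)$ for every ball $B$.
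\end{itemize}
Applied to the translates of $u$, Kato's inequality gives $\|V_u\|_\infty\le CT_0(u)$, with $C$ depending only on $v$. Since $D(u)-D(w)=\int(V_u+V_w)(|u|^2-|w|^2)\dd x$, it follows that
\begin{equation}\label{eq-Dcont}
|D(u)-D(w)|\le C\big(T_0(u)+T_0(w)\big)\big(\|u\|_2+\|w\|_2\big)\|u-w\|_2 .
\end{equation}
It also gives $D\le CT_0$ on $\Sph$, so we may define
\begin{equation}\label{def-Nc}
\gc:=\inf_{u\in\Sph}\frac{T_0(u)}{D(u)}\in(0,\infty),\qquad\Nc(v):=2\gc .
\end{equation}

It is convenient to move the charge into a coupling constant. For $m\ge0$ and $g>0$, let
\[
J_{m,g}(u):=T_m(u)-gD(u),\qquad I(m,g):=\inf_{u\in\Sph}J_{m,g}(u).
\]
Then
\begin{equation}\label{eq-reduction}
\Ev(\sqrt N\,u)=\frac N2\big(J_{m,g}(u)-m\big)\quad\mbox{for $u\in\Sph$ and $g=N/2$}.
\end{equation}
Hence \eqref{def-E} is equivalent to minimizing $J_{m,g}$ on $\Sph$. Note that dilations preserve $\Sph$, and that $T_0(u^\lambda)=\lambda T_0(u)$ and $D(u^\lambda)=\lambda D(u)$.

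\begin{lemma}\label{lem-apriori}
Let $m>0$ and $0<g<\gc$. Then $I(m,g)\ge0$, and every minimizing sequence $(u_n)$ for $I(m,g)$ is bounded in $\Hh$ and satisfies $\liminf_nD(u_n)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-apriori}]
On $\Sph$ we have $J_{m,g}\ge(1-g/\gc)T_0$. This gives $I(m,g)\ge0$ and the boundedness.

The function $t_m$ is smooth and tends to infinity, so it attains its minimum $\Sigma$ at some point $k_0$. Its Hessian is at most $1/m$, whence $t_m(k_0+k)\le\Sigma+k^2/(2m)$. For fixed $\phi\in\Sph\cap C_{\mathrm c}^\infty$ and small $\lambda>0$, we obtain
\[
I(m,g)\le J_{m,g}\big(e^{ik_0\cdot x}\phi^\lambda\big)\le\Sigma+\frac{\lambda^2}{2m}\|\nabla\phi\|_2^2-g\lambda D(\phi)<\Sigma .
\]
Since $T_m\ge\Sigma$ on $\Sph$, we conclude that $gD(u_n)\ge\Sigma-J_{m,g}(u_n)\to\Sigma-I(m,g)>0$.
\end{proof}

\subsection{Localization of Almost Minimizers}

In this subsection $m\ge0$ and $g>0$ are such that $I:=I(m,g)$ is finite. Applying the definition of $I$ to $w/\|w\|_2$, we find that
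\begin{equation}\label{eq-hom}
gD(w)\le\|w\|_2^2\,A(w)\quad\mbox{for all $w\in\Hh$},\qquad\mbox{where }A(w):=T_m(w)-I\|w\|_2^2 .
\end{equation}
In particular, the quadratic form $A$ is nonnegative. The next lemma is inequality \eqref{eq-intro}.

\begin{lemma}\label{lem-key}
Let $u\in\Sph$, $\delta:=J_{m,g}(u)-I$, and $\chi(q):=\int e^{iq\cdot x}|u(x)|^2\dd x$. Then
\[
gD(u)\big(1-|\chi(q)|\big)\le3\delta+(3+g)|q|\quad\mbox{for all $q\in\RR^3$}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-key}]
Put $u_q:=e^{iq\cdot x}u$ and
\[
w_\theta:=u+e^{i\theta}u_q\in\Hh,\qquad\mbox{so that}\quad|w_\theta(x)|^2=2\big(1+\cos(q\cdot x+\theta)\big)|u(x)|^2 .
\]
We insert $w_\theta$ into \eqref{eq-hom} and take the mean over $\theta\in[0,2\pi]$, denoted by $\langle\,\cdot\,\rangle_\theta$.

For the left side, we use $\langle(1+\cos(\alpha+\theta))(1+\cos(\beta+\theta))\rangle_\theta=1+\frac12\cos(\alpha-\beta)$ and $\cos\tau\ge1-|\tau|$ to get
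\begin{equation}\label{eq-left}
\big\langle D(w_\theta)\big\rangle_\theta=\iint\frac{4+2\cos\big(q\cdot(x-x')\big)}{|x-x'|}\,|u(x)|^2|u(x')|^2\dd x\dd x'\ge6D(u)-2|q| .
\end{equation}

For the right side, we expand the two quadratic forms:
\[
\|w_\theta\|_2^2=2+2\RE\big(e^{i\theta}\chi(q)\big),\qquad A(w_\theta)=a+\RE\big(e^{i\theta}b\big),
\]
where $a=A(u)+A(u_q)$, and $b\in\mathbb C$ does not depend on $\theta$. As $A(w_\theta)\ge0$ for all $\theta$, we have $|b|\le a$. Therefore
\begin{equation}\label{eq-right}
\big\langle\|w_\theta\|_2^2\,A(w_\theta)\big\rangle_\theta=2a+\RE\big(\chi(q)\,\overline b\,\big)\le\big(2+|\chi(q)|\big)\,a .
\end{equation}

Now $A(u)=gD(u)+\delta$ by the definition of $\delta$. Moreover $A(u_q)\le A(u)+2|q|$, because $\widehat{u_q}=\widehat u(\cdot-q)$ and $t_m$ is $2$-Lipschitz. Thus $a\le2(gD(u)+\delta+|q|)$. Combining \eqref{eq-hom}, \eqref{eq-left} and \eqref{eq-right}, dividing by $2$ and using $|\chi|\le1$, we arrive at
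\[
3gD(u)-g|q|\le\big(2+|\chi(q)|\big)\,gD(u)+3\big(\delta+|q|\big).
\]
This is the claim.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $(u_n)$ be a minimizing sequence for $I$ that is bounded in $\Hh$ and satisfies $\liminf_nD(u_n)>0$. Then, after translations, a subsequence converges strongly in $\Hh$ to a minimizer.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-compact}]
Let $\delta_n:=J_{m,g}(u_n)-I$, so that $\delta_n\to0$. By Lemma~\ref{lem-key} and the tail bound of Lemma~\ref{lem-tail}, we can translate each $u_n$ in such a way that
\begin{equation}\label{eq-tight}
gD(u_n)\int_{|x|\ge R}|u_n|^2\dd x\le24\,\delta_n+\frac{32(3+g)}R\quad\mbox{for all $R>0$}.
\end{equation}
Pass to a subsequence with $u_n\rightharpoonup u$ weakly in $\Hh$. Rellich's theorem and \eqref{eq-tight} give $\int_{|x|<R}|u|^2\dd x\ge1-C/R$, with $C$ independent of $R$. Hence $\|u\|_2=1$, and $u_n\to u$ strongly in $L^2$. By \eqref{eq-Dcont} we have $D(u_n)\to D(u)$, and so
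\[
T_m(u_n)\to I+gD(u)\le T_m(u),
\]
where the inequality holds because $u\in\Sph$. On the other hand, weak convergence yields
\[
0\le T_m(u_n-u)=T_m(u_n)-T_m(u)+o(1).
\]
It follows that $T_m(u)=I+gD(u)$ and $T_m(u_n-u)\to0$. That is, $u$ is a minimizer and $u_n\to u$ in $\Hh$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

Let $m>0$ and $g=N/2$. We pass between $\Ev$ and $J_{m,g}$ by means of \eqref{eq-reduction}.

\subsubsection*{Proof of Part i)}

Here $g<\gc$. By Lemma~\ref{lem-apriori}, the infimum $I=I(m,g)$ is finite and every minimizing sequence meets the hypotheses of Lemma~\ref{lem-compact}. This proves the assertions on existence and compactness.

A minimizer $u$ gives equality in \eqref{eq-hom}. So, for each $\eta\in\Hh$, the polynomial
\[
\RR\ni s\mapsto\|u+s\eta\|_2^2\,A(u+s\eta)-gD(u+s\eta)
\]
has a minimum at $s=0$. Differentiating there and using $A(u)=gD(u)$, we obtain
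\[
\big(\sqrt{-\Delta+m^2}+iv\cdot\nabla-I+gD(u)\big)u=2gV_uu\quad\mbox{in $H^{-1/2}$}.
\]
For $\varphi=\sqrt N\,u$ we have $V_\varphi=2gV_u$. Thus $\varphi$ solves \eqref{eq-profile} with $\mu=m-I+gD(u)$.

\subsubsection*{Proof of Part ii)}

For $u\in\Sph$ and $\lambda>0$, a change of variables gives
\begin{equation}\label{eq-dilate}
J_{m,g}(u^\lambda)=\lambda J_{0,g}(u)+\int\Big(\sqrt{\lambda^2k^2+m^2}-\lambda|k|\Big)|\widehat u(k)|^2\dd k .
\end{equation}
The bracket takes values in $(0,m]$. The integral is therefore strictly positive, and it tends to $0$ as $\lambda\to\infty$ by dominated convergence.

If $g>\gc$, then $J_{0,g}(u)<0$ for some $u\in\Sph$. Letting $\lambda\to\infty$ shows that $E_v(N)=-\infty$.

If $g=\gc$, then $J_{0,g}\ge0$ on $\Sph$, and \eqref{eq-dilate} with $\lambda=1$ shows that $J_{m,g}(u)>0$ for every $u\in\Sph$. Choose $u_n\in\Sph$ with $T_0(u_n)/D(u_n)\to\gc$, and dilate them so that $D(u_n)=1$. Then $T_0(u_n)\to\gc$, so $(u_n)$ is a bounded minimizing sequence for $I(0,\gc)=0$. Lemma~\ref{lem-compact}, applied with mass zero, provides $Q\in\Sph$ with $J_{0,g}(Q)=0$. By \eqref{eq-dilate}, $J_{m,g}(Q^\lambda)\to0$ as $\lambda\to\infty$. Hence $I(m,\gc)=0$, and this infimum is not attained. In view of \eqref{eq-reduction}, $E_v(N)=-\frac12mN$ and \eqref{def-E} has no minimizer. \hfill$\qed$

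\section{Outlook}
\label{sec-outlook}

In \cite{FJL}, orbital stability of the set of boosted ground states is deduced from part i) of Theorem~\ref{th-main} by the argument of Cazenave and Lions \cite{CL}. Regularity and exponential decay are derived there from \eqref{eq-profile}. These further results can be placed on top of the present proof, and we do not repeat them. The decay proof needs the bound $\mu>(1-\sqrt{1-v^2})\,m$. It follows from our formula for $\mu$, since $I<\Sigma=m\sqrt{1-v^2}$.

Lemmas~\ref{lem-key} and~\ref{lem-compact} use no scaling. Their proofs are unchanged if $|x|^{-1}$ is replaced by an even measurable kernel $W$ with $0\le W(x)\le|x|^{-1}$, such as a Yukawa potential. For such a kernel and $0<g<\gc$, minimizing sequences are therefore relatively compact up to translations whenever the binding condition $I<\min t_m$ holds.

\appendix
\section{Tails and Characteristic Functions}
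\label{app-tail}

The following lemma combines two textbook devices of probability theory, symmetrization about a median and the truncation inequality; cf.~\cite[Chapters V and XV]{Feller}.

\begin{lemma}\label{lem-tail}
Let $\rho$ be a probability density on $\RR^3$, and let $\chi(q):=\int e^{iq\cdot x}\rho(x)\dd x$. Then there is a point $y\in\RR^3$ such that
\[
\int_{|x-y|\ge R}\rho(x)\dd x\le8\sup_{|q|=4/R}\big(1-|\chi(q)|\big)\quad\mbox{for all $R>0$}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-tail}]
Choose $y$ so that each of the three planes $\{x_j=y_j\}$ bisects the mass of $\rho$. If $|x-y|\ge R$, then $|x_j-y_j|\ge R/2$ for some $j$. The half of the mass beyond that plane is at distance at least $R/2$ from $x$. Hence
\[
\frac12\int_{|x-y|\ge R}\rho(x)\dd x\le P:=\iint_{|x-x'|\ge R/2}\rho(x)\rho(x')\dd x\dd x' .
\]
Next, we have
\[
\iint\big(1-\cos(q\cdot(x-x'))\big)\rho(x)\rho(x')\dd x\dd x'=1-|\chi(q)|^2\le2\big(1-|\chi(q)|\big).
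\]
The mean of $\cos(q\cdot z)$ over the sphere $|q|=4/R$ is $(\sin\tau)/\tau$ with $\tau=4|z|/R$, which is at most $1/2$ if $|z|\ge R/2$. Since the integrand is nonnegative, averaging over this sphere gives $P/2\le2\sup_{|q|=4/R}(1-|\chi(q)|)$. The lemma follows.
\end{proof}

\end{document}
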